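\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Equivalence of Unambiguous One-Counter Automata is in NC$^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that two inequivalent unambiguous one-counter automata, with zero tests and $\eps$-moves, are distinguished by a word of polynomial length. Their equivalence problem is therefore in NC$^2$. This extends the polynomial bound that B\"ohm, G\"oller and Jan\v{c}ar obtained for deterministic automata. Our bound holds for all polynomially ambiguous weighted one-counter automata over any field. With unrestricted ambiguity it fails in every positive characteristic.
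\end{abstract}

\section{Introduction}

Language equivalence is undecidable for pushdown automata, even when the stack is a single counter. Determinism changes the picture. S\'enizergues~\cite{Sen01} proved decidability for deterministic pushdown automata. For \emph{deterministic one-counter automata (doca)}, Valiant and Paterson~\cite{VP75} gave a superpolynomial algorithm, and B\"ohm, G\"oller and Jan\v{c}ar~\cite{BGJ13} later proved $\NL$-completeness. The heart of their result is that inequivalent docas differ on a word of polynomial length.

The natural relaxation of determinism is \emph{unambiguity}: the automaton may guess, but each word has at most one accepting run. Unambiguous finite automata can be compared in $\NC^2$~\cite{Tze96}. For unambiguous pushdown automata, the decidability of equivalence is a long-standing question.

With one counter, unambiguity already adds expressive power. The language
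\[
\{a^mb^mc\mid m\geq 1\}\cup\{a^mb^{2m}d\mid m\geq 1\}
\]
is not deterministic context-free, but an unambiguous one-counter automaton accepts it by guessing the last letter. Unambiguity is also the last level of ambiguity at which language equivalence can be decidable. Indeed, $L(\A_1)\subseteq L(\A_2)$ holds iff the disjoint union of $\A_1$ and $\A_2$ is equivalent to $\A_2$, and inclusion of docas is undecidable~\cite{Val73}. So two accepting runs per word suffice for undecidability.

The proof in~\cite{BGJ13} follows one pair of configurations along a shortest distinguishing word and studies the geometry of the two counter values. In an unambiguous automaton, a word can lead to unboundedly many configurations, with counter values spread over a large range. We therefore use a different method.

\medskip\noindent
{\bf Our contribution and overview.}
We show that inequivalent unambiguous one-counter automata with $n$ states differ on a word of length $O(n^{12})$, and of length $O(n^8)$ if they have no $\eps$-moves. Consequently their equivalence is in $\NC^2$, and in particular in polynomial time. The bound is proved for weighted automata over an arbitrary field, under a condition on cycles that we call \emph{steadiness}. Every polynomially ambiguous automaton is steady. The polynomial bound of~\cite{BGJ13} is a special case, and our proof does not use it.

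Section~\ref{s:defs} states the results and derives the complexity bound. The main proof, in Section~\ref{s:proof}, has two parts.

The first part (Sections~\ref{sub:tall}--\ref{sub:powers}) needs no bound on ambiguity. Far from zero, a word acts on configurations as a matrix of rational functions in one variable. The words of length at most $\ell$ give a space of such matrices whose dimension is only linear in $\ell$. This forces the least distinguishing word to be periodic outside polynomially many positions. It thus lies in a language $w_0u_1^*w_1\cdots u_r^*w_r$ of polynomial description.

The second part (Section~\ref{sub:degree}) bounds the exponents. On such a language, a steady automaton has a rational generating function of polynomial degree, and this function cannot vanish to a higher order than its degree.

Section~\ref{s:remarks} asks whether steadiness can be dropped. In positive characteristic it cannot. Over $\Q$ we leave this open, and show that a positive answer would imply exponential lower bounds for algebraic branching programs. We do not determine the optimal exponent; the lower bound we know of is $\Omega(n^2)$, from shortest accepted words~\cite{CCHPW19}. The Appendix explains how docas fit our definitions.

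\medskip\noindent
{\bf Related work.}
The closest earlier result is due to Mathew, Penelle, Saivasan and Sreejith~\cite{MPSS23}, who extended the polynomial bound to real-time weighted one-counter automata in which all runs on a word have the same counter value. They list the general weighted case as open. Their automata are steady, so Theorem~\ref{th:main} covers them. They also show, for a reachability problem in their model, that least witnesses are products of powers of short words. Proposition~\ref{prop:powers} is a statement of this kind for arbitrary weighted automata.

Universality of unambiguous counter systems without zero tests is studied in~\cite{ABHT20,CFH20}, and their inclusion problem in~\cite{CH25}. Inclusion of a regular language in an unambiguous context-free language is in $\mathsf{PSPACE}$~\cite{Cle20}. We know of no earlier polynomial bound on distinguishing words for unambiguous one-counter automata.

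Several of our tools are classical. The triangularity argument goes back to Sch\"utzenberger~\cite{Sch61}. The passage from few factors to periodicity is that of Morse and Hedlund~\cite{MH38}, applied to normal words of an algebra as in Bergman's gap theorem (see~\cite{KL00}). First-passage matrices and the factorization of a kernel come from queueing theory and lattice path counting~\cite{LR99,BF02}. That unary polynomially ambiguous weighted grammars have rational generating functions is known~\cite{BGV17}; we need a multivariate statement with a polynomial degree bound.

\section{Definitions and results}\label{s:defs}

A \emph{weighted one-counter automaton}, a \emph{woca} for short, over a field $K$ is a tuple
\[
\A=(Q,\Sigma,\delta,\wt,\alpha,\beta).
\]
Here $Q$ is a finite set of states, $\Sigma$ is a finite alphabet, and
\[
\delta\subseteq Q\times(\Sigma\cup\{\eps\})\times\{0,1\}\times Q\times\{-1,0,1\}
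\]
is a set of \emph{rules}. The map $\wt:\delta\to K\setminus\{0\}$ assigns weights to rules, and $\alpha,\beta:Q\to K$ give the initial and final weights. A rule $(p,a,c,q,j)$ has the \emph{label} $a$ and the \emph{effect} $j$. It is a \emph{zero rule} if $c=0$, in which case we require $j\geq 0$, and a \emph{positive rule} if $c=1$. The automaton is \emph{real-time} if no rule has the label $\eps$.

A \emph{configuration} $p(m)$ consists of a state $p$ and a counter value $m\in\N$. The rule $(p,a,c,q,j)$ induces a \emph{step} from $p(m)$ to $q(m+j)$ if $c=0$ and $m=0$, or if $c=1$ and $m>0$. A \emph{run} is a finite sequence of consecutive steps. It is a run \emph{on} the concatenation of its labels. It is \emph{accepting} if it leads from some $p(0)$ with $\alpha(p)\neq0$ to some $q(0)$ with $\beta(q)\neq0$. Its weight is then the product of $\alpha(p)$, the weights of its rules, and $\beta(q)$.

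We call $\A$ \emph{proper} if every word has finitely many accepting runs. In this case $f_\A(w)$ denotes the sum of the weights of the accepting runs on $w$. Two proper wocas are \emph{equivalent} if they define the same function. We call $\A$ \emph{polynomially ambiguous} if the number of accepting runs on $w$ is bounded by some polynomial in $|w|$, and \emph{unambiguous} if it is at most one.

An ordinary one-counter automaton is a woca over $\Q$ in which all nonzero weights equal $1$. If it is unambiguous, then $f_\A$ is the characteristic function of its language. Acceptance by final state alone is treated in the Appendix.

A \emph{walk} is a sequence of positive rules, each starting in the state where the previous one ends. Its label is the concatenation of the labels, and its effect is the sum of the effects. It is \emph{closed at $p$} if it is nonempty and leads from $p$ to $p$.

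\begin{definition}
A state is \emph{tall} if accepting runs visit it with arbitrarily large counter values. A woca is \emph{steady} if no tall state has two closed walks, one of positive and one of negative effect, whose labels are both in $u^*$ for a single word $u$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following property. Let $\A_1,\A_2$ be inequivalent proper steady wocas, over any field, with $n$ states in total. Then $f_{\A_1}(w)\neq f_{\A_2}(w)$ for some word $w$ with $|w|\leq Cn^{12}$. If both automata are real-time, we can take $|w|\leq Cn^8$.
\end{theorem}

\begin{lemma}\label{lem:steady}
Every polynomially ambiguous woca is proper and steady.
\end{lemma}

\begin{proof}
Properness is immediate. Suppose that closed walks $c_+,c_-$ at a tall state $p$ violate steadiness. Replacing them by powers, we may assume that their effects are $e$ and $-e$. Then $c_+c_-$ and $c_-c_+$ have the same label, the same number of rules, and effect zero. They are different sequences of rules. Otherwise $c_+$ and $c_-$ would commute, so they would be powers of one sequence, and their effects could not have opposite signs.

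Take an accepting run through some $p(m)$ with $m$ larger than the number of rules in $c_+c_-$. At this point we can insert any of the $2^k$ elements of $\{c_+c_-,c_-c_+\}^k$. For every $k$, this gives $2^k$ accepting runs on one word of length $O(k)$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:unamb}
If two unambiguous one-counter automata with $n$ states in total accept different languages, then some word of length $O(n^{12})$ is accepted by exactly one of them.
\end{corollary}

Theorem~\ref{th:main} reduces equivalence to the case of finite automata. In the next statement, rational weights are written as fractions in binary, and the input is promised to be in the stated class.

\begin{theorem}\label{th:nc}
Equivalence of proper steady wocas over $\Q$ is in $\NC^2$. In particular, language equivalence of unambiguous one-counter automata is in $\NC^2$.
\end{theorem}

\begin{proof}
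Let $\A$ be the disjoint union of the two automata, with the initial weights of the second negated. Put $\ell=Cn^{12}$ and $N=n(\ell+1)$. By Theorem~\ref{th:main}, we must decide whether $f_\A$ vanishes on all words of length at most $\ell$.

The product of $\A$ with one such word has at most $N$ states. It has finitely many accepting runs, and hence no tall state. By Lemma~\ref{lem:tall} below, the counter stays at most $N^2$ in its accepting runs. Such a run repeats no configuration of the product, since otherwise there would be infinitely many. So it has fewer than $N(N^2+1)$ steps.

We store the counter, the number of letters read and the number of steps, up to these bounds, in the state. This gives, in logarithmic space, an acyclic finite automaton that agrees with $f_\A$ on words of length at most $\ell$. Let $A_a$ (for $a\in\Sigma$) and $E$ be its matrices for letters and for $\eps$, and let $\alpha,\beta$ be its initial and final vectors. Put $E^*=\sum_iE^i$, which is a finite sum, and put $M_a=A_aE^*$ and $\alpha'=\alpha E^*$. As for finite automata (cf.~\cite{Tze96}),
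\[
\sum_{|w|\leq\ell}f_\A(w)^2=(\alpha'\otimes\alpha')\sum_{i=0}^{\ell}\Big(\sum_{a\in\Sigma}M_a\otimes M_a\Big)^i(\beta\otimes\beta).
\]
This number is zero iff the automata are equivalent. After clearing denominators, it is obtained by a constant number of rounds of iterated integer matrix multiplication, which is in $\NC^2$~\cite{Cook85}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}

\emph{Convention.}
The disjoint union of two proper steady wocas is proper and steady. By negating initial weights as above, it suffices to consider one proper woca $\A$ with $n$ states and $f=f_\A\neq0$, and to find a short word on which $f$ is nonzero. Steadiness is used only in Section~\ref{sub:degree}.

We put $d=1$ if $\A$ is real-time, and $d=n$ otherwise. We aim at the bound $O(n^8d^4)$; all implied constants are absolute. We order words first by length and then lexicographically. This well-order is denoted by $\prec$, and $s'\prec s$ implies $xs'y\prec xsy$. By $w$ we denote the $\prec$-least word with $f(w)\neq0$.

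\subsection{Tall states and the trimmed system}\label{sub:tall}

We begin with a standard pumping argument.

\begin{lemma}\label{lem:tall}
If an accepting run of a woca with $n$ states visits $p(m)$ with $m>n^2$, then $p$ is tall.
\end{lemma}

\begin{proof}
Fix this visit. For $1\leq i\leq m$, let $p_i(i)$ be the last configuration with counter value $i$ at or before the visit, and let $q_i(i)$ be the first one at or after it. Between these two, the counter is at least $i$. There are $i<i'$ with $(p_i,q_i)=(p_{i'},q_{i'})$. The parts of the run from $p_i(i)$ to $p_{i'}(i')$ and from $q_{i'}(i')$ to $q_i(i)$ are then closed walks with effects $i'-i$ and $i-i'$. Repeating both $k$ more times gives an accepting run through $p(m+k(i'-i))$.
\end{proof}

Let $P$ be the set of tall states of $\A$, and put $t=n^2$. The \emph{trimmed system} $\T$ consists of
\begin{itemize}
\item the configurations $p(m)$ with $m\leq t$ that occur in some accepting run, and
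\item all configurations $p(m)$ with $m>t$ and $p\in P$,
\end{itemize}
with all steps of $\A$ between them. By Lemma~\ref{lem:tall}, every accepting run lies in $\T$. Above level $t$, the system is invariant under shifting the counter.

\begin{lemma}\label{lem:acyclic}
No closed walk at a tall state has label $\eps$ and effect zero. The system $\T$ has no cycle of $\eps$-steps.
\end{lemma}

\begin{proof}
Such a walk could be repeated any number of times in an accepting run that visits its state with a large counter value. This contradicts properness. For the same reason, a cycle of $\eps$-steps in $\T$ contains no configuration with counter value at most $t$. It would thus be a closed walk of the excluded kind.
\end{proof}

The following standard facts will be used twice.

\begin{observation}\label{obs:det}
Consider a finite directed multigraph in which each edge has a weight and an integer effect. Let $B(z)$ be its adjacency matrix, where an edge of weight $c$ and effect $j$ contributes $cz^j$.
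\begin{enumerate}
\item The determinant of $I-B(z)$ is a product with one factor for each strongly connected component. This factor is $1$ plus a sum of terms, one for each nonempty family of vertex-disjoint simple cycles in the component. The exponent of $z$ in a term is the total effect of the family.
\item If a component has a cycle of positive effect and a cycle of negative effect, then each of its vertices has closed walks of positive, negative and zero effect.
\end{enumerate}
\end{observation}

Point 1 is the expansion of a block triangular determinant. For Point 2, walk to one of the cycles, repeat it many times, and return; suitable powers of the two resulting walks have total effect zero.

\subsection{Symbols and reduced words}\label{sub:symbols}

For $a\in\Sigma$, let $A_a(z)$ be the $P\times P$ matrix whose $(p,q)$ entry is the sum of $\wt(\rho)z^j$ over the positive rules $\rho=(p,a,1,q,j)$. Define $E(z)$ in the same way from the positive rules with label $\eps$, and put
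\[
\Delta=\det(I-E(z)).
\]
By Lemma~\ref{lem:acyclic} and Observation~\ref{obs:det}(2), the cycles in any one component of the graph of $E(z)$ have nonzero effects of one sign. Hence each factor in Observation~\ref{obs:det}(1) has constant term $1$, and $\Delta\neq0$.

\begin{definition}
The \emph{symbol} of a letter $a$ is the matrix
\[
\mu(a)=A_a(z)(I-E(z))^{-1}=R_a/\Delta,\qquad\text{where } R_a=A_a(z)\adj(I-E(z)).
\]
The symbol $\mu(s)$ of a word $s$ is the product of the symbols of its letters. A word $s$ is \emph{reduced} if $\mu(s)$ is not a $K$-linear combination of the matrices $\mu(s')$ with $s'\prec s$.
\end{definition}

Both $\Delta$ and the entries of $R_a$ are Laurent polynomials with exponents in $[-d,d]$. (In the real-time case, $\Delta=1$ and $R_a=A_a(z)$.) Put
\[
b=12n^2d.
\]

\begin{lemma}\label{lem:few}
There is $\ell$ with $4b<\ell\leq8b$ such that at most $b/2$ words of length $\ell$ are reduced.
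\end{lemma}

\begin{proof}
The symbols of reduced words are linearly independent over $K$, because the largest word in a linear relation is not reduced. Put $L=8b$. If $|s|\leq L$, then the entries of $\Delta^L\mu(s)$ are Laurent polynomials with exponents in $[-dL,dL]$. So there are at most $n^2(2dL+1)\leq3n^2dL$ reduced words of length at most $L$. One of the $L/2$ lengths in $(L/2,L]$ thus has at most $6n^2d=b/2$ of them.
\end{proof}

We fix this $\ell$ until the end of Section~\ref{sub:powers}.

\subsection{Few factors of the least word are not reduced}\label{sub:factors}

If a factor of $w$ is not reduced, we would like to replace it by smaller words. This can fail, because symbols ignore what happens near zero. The next lemma shows that it fails at few positions. It is the central step of the proof.

\begin{lemma}\label{lem:key}
There are at most $n(n^2+3+2d\ell)$ factorizations $w=xsy$ in which $|s|=\ell$ and $s$ is not reduced.
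\end{lemma}

\begin{proof}
Choose $H>t+2d\ell+2$ larger than every counter value in an accepting run on a word of length at most $|w|$. This is possible since $\A$ is proper. Restrict $\T$ to counter values at most $H$. Let $V$ be the space of row vectors indexed by the remaining configurations, so that
\[
\dim V\leq n(t+1)+|P|(H-t).
\]
Let $\hat A_a$ and $\hat E$ be the matrices of $a$-steps and $\eps$-steps on $V$. By Lemma~\ref{lem:acyclic}, $\hat E$ is nilpotent. Put $M_a=\hat A_a(I-\hat E)^{-1}$, and extend this multiplicatively to words. Let $\hat\alpha$ be the initial vector multiplied by $(I-\hat E)^{-1}$, and let $\hat\beta$ be the final vector. Then
\begin{equation}\label{eq:rep}
f(s)=\hat\alpha M_s\hat\beta\qquad\text{whenever }|s|\leq|w|.
\end{equation}

We first find a large subspace of $V$ on which short words act by their symbols. Identify a vector supported above level $t$ with a row of polynomials indexed by $P$, where $p(m)$ corresponds to $z^m$ in coordinate $p$. On vectors supported in the levels $[t+2,H-1]$, the matrices $\hat A_a$ and $\hat E$ act as $A_a(z)$ and $E(z)$. For $0\leq k\leq\ell$, put
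\[
U_k=\{\,g\Delta^k\mid g\text{ is supported in the levels }[t+2+kd,\;H-1-kd]\,\}.
\]
All these vectors are supported in $[t+2,H-1]$. For $k\geq1$ and $v=g\Delta^k\in U_k$, the vector $v'=gR_a\Delta^{k-1}$ belongs to $U_{k-1}$, and
\[
v'(I-\hat E)=gR_a(I-E(z))\Delta^{k-1}=gA_a(z)\Delta^k=v\hat A_a.
\]
Hence $vM_a=v'=v\mu(a)$. By induction,
\begin{equation}\label{eq:act}
vM_s=v\mu(s)\qquad\text{for all }v\in U_\ell\text{ and }|s|\leq\ell.
\end{equation}
As $\Delta\neq0$, we have $\dim U_\ell=|P|(H-t-2-2d\ell)$. So the codimension of $U_\ell$ in $V$ is at most $n(n^2+3+2d\ell)$.

Now list the factorizations in question as $w=x_js_jy_j$, with $|x_1|<|x_2|<\cdots$. For each $j$, write $\mu(s_j)=\sum_{s\prec s_j}c_{j,s}\,\mu(s)$, and define the column vector
\[
\varphi_j=\Big(M_{s_j}-\sum_{s\prec s_j}c_{j,s}M_s\Big)M_{y_j}\hat\beta .
\]
By~\eqref{eq:act}, $\varphi_j$ annihilates $U_\ell$. By~\eqref{eq:rep}, for $i\leq j$ we have
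\[
\hat\alpha M_{x_i}\varphi_j=f(x_is_jy_j)-\sum_{s\prec s_j}c_{j,s}f(x_isy_j).
\]
If $i<j$, all words on the right are shorter than $w$, so the value is zero. If $i=j$, the first word is $w$ and all the others precede $w$, so the value is $f(w)\neq0$. The matrix $(\hat\alpha M_{x_i}\varphi_j)_{i,j}$ is thus triangular with a nonzero diagonal, and the $\varphi_j$ are linearly independent. Since they annihilate $U_\ell$, their number is at most its codimension.
\end{proof}

\subsection{The least word is a product of few powers}\label{sub:powers}

A \emph{pattern} is an expression $w_0u_1^*w_1\cdots u_r^*w_r$, where $r\geq0$ and the words $u_1,\dots,u_r$ and $w_1,\dots,w_{r-1}$ are nonempty. Its \emph{size} is $\sum_i|w_i|+\sum_i|u_i|$.

The theorem of Fine and Wilf~\cite{FW65} says that a word with periods $i$ and $j$ and length at least $i+j$ has the period $\gcd(i,j)$. We use the following consequence: if $xy$ has period $i$, $yz$ has period $j$, and $|y|\geq i+j$, then $xyz$ has period $\gcd(i,j)$. Indeed, $y$ has this period, and it contains a full period of both $xy$ and $yz$.

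\begin{proposition}\label{prop:powers}
The word $w$ matches a pattern of size $O(n^3d^2)$.
\end{proposition}

\begin{proof}
Call a position of $w$ \emph{regular} if a reduced factor of length $\ell$ starts there. By Lemma~\ref{lem:key}, at most $n(n^2+3+2d\ell)+\ell=O(n^3d^2)$ positions are not regular.

Cut $w$ into consecutive blocks $B_1,B_2,\dots$ of length $b$, the last one possibly shorter. A block is \emph{good} if more than $b/2$ of its positions are regular, and \emph{bad} otherwise. Each bad block of full length has at least $b/2$ positions that are not regular. So the number $h$ of bad blocks satisfies $b(h+1)=O(n^3d^2)$.

Let $B_i$ be good. By Lemma~\ref{lem:few}, the same factor of length $\ell$ starts at two of its positions. The two occurrences together form a factor with a period less than $b$. Since $\ell>4b$, this factor contains $B_{i+1}B_{i+2}B_{i+3}$, and these three blocks have full length.

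For two consecutive good blocks, the corresponding triples overlap in $2b$ letters. By induction and the theorem of Fine and Wilf, if $B_i,\dots,B_j$ are all good, then $B_{i+1}\cdots B_{j+3}$ has a period less than $b$. Hence
\[
B_i\cdots B_j=B_i\,u^k\,u'\qquad\text{with }1\leq|u|<b\text{ and }|u'|<b.
\]
Replace each maximal sequence of good blocks by the corresponding $B_iu^*u'$, and keep the bad blocks. There are at most $h+1$ such sequences, so we obtain a pattern of size at most $bh+3b(h+1)$.
\end{proof}

\subsection{On a pattern, the generating function has small degree}\label{sub:degree}

\begin{proposition}\label{prop:degree}
Let $\A$ be proper and steady, and let $D\geq n$. If $f$ is nonzero on some word matching a pattern of size at most $D$, then it is nonzero on such a word of length at most $3n^2(D+1)^2$.
\end{proposition}

\begin{proof}
Put $N=n(D+1)$. Let $\Pi$ be the finite automaton that consists of a path labelled $w_0w_1\cdots w_r$, with a cycle labelled $u_i$ attached after $w_0\cdots w_{i-1}$ for each $i$. It has at most $D+1$ vertices, and its cycles are pairwise disjoint.

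Give each edge $e$ of $\Pi$ its own variable $x_e$, and let $y$ be one more variable. All variables commute, and $\mathbf{x}$ denotes the tuple of the $x_e$. A path from the start to the end of $\Pi$ is determined by the product of its variables.

\smallskip\noindent
\emph{The generating function.}
Form the product of $\T$ and $\Pi$. A step that reads a letter along an edge $e$ has its weight multiplied by $x_e$. An $\eps$-step keeps the vertex of $\Pi$ and has its weight multiplied by $y$.

For a configuration of the product, sum the weights of all runs from it to counter value zero and the end of $\Pi$, including the final weight. This gives an element of $K[[\mathbf{x},y]]$. Let $X_j$ be the column of these series for the configurations with counter value $j$; it has at most $N$ entries. Let $F(\mathbf{x},y)$ be the sum of the entries of $X_0$ at the start of $\Pi$, weighted by $\alpha$.

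Since $\A$ is proper, $F$ lies in $K[y][[\mathbf{x}]]$, so we can substitute $y=1$. The coefficients of $F(\mathbf{x},1)$ are the values of $f$ on the words matching the pattern, and the degree of a monomial is the length of its word. Thus $F(\mathbf{x},1)\neq0$, and we must show that it has a term of degree at most $3N^2$.

\smallskip\noindent
\emph{A recurrence above level $t$.}
Above level $t$, the product is described by a finite multigraph $\G$ whose vertices are the pairs $(p,\pi)$ with $p\in P$ and $\pi$ a vertex of $\Pi$. Let $m\leq N$ be the number of these pairs, and let $B(z)$ be the matrix of $\G$ as in Observation~\ref{obs:det}. Its entries have exponents in $[-1,1]$, and their coefficients are linear forms in $\mathbf{x},y$.

Write $(I-B(z))^{-1}=\sum_j\Gamma_jz^j$, computed over the ring $K[z,z^{-1}][[\mathbf{x},y]]$. So $\Gamma_j$ sums the walks in $\G$ of effect $j$. The matrix $\Gamma_0$ is congruent to $I$ modulo the variables, and hence invertible. Let $G$ be the matrix that sums the walks of effect $-1$ whose proper prefixes all have nonnegative effect. Cutting walks and runs at their first visits to lower levels gives
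\begin{equation}\label{eq:passage}
\Gamma_{-j}=G^j\,\Gamma_0\qquad\text{and}\qquad X_{t+1+j}=G^jX_{t+1}\qquad(j\geq0).
\end{equation}

The labels of all closed walks at a vertex $(p,\pi)$ are powers of one word. This word is the label of the cycle of $\Pi$ through $\pi$, read from $\pi$, or the empty word if there is no such cycle. By steadiness and Observation~\ref{obs:det}(2), no component of $\G$ has cycles of both signs. By Observation~\ref{obs:det}(1),
\[
\det(I-B(z))=\Delta_+\Delta_-,\qquad\Delta_+\in K[\mathbf{x},y,z],\qquad\Delta_-=\sum_{i=0}^m\lambda_iz^{-i}.
\]
Here $\Delta_+$ collects the components without a negative cycle, and $\Delta_-$ the others. Each $\lambda_i\in K[\mathbf{x},y]$ has degree at most $m$. Both $\Delta_+$ and $\Delta_-$ are congruent to $1$ modulo $\mathbf{x},y$.

In particular, $1/\Delta_+$ contains no negative power of $z$. The entries of $\adj(I-B(z))$ have exponents at least $-(m-1)$. Therefore the coefficient of $z^{-m}$ in
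\[
\Delta_-\,(I-B(z))^{-1}=\adj(I-B(z))/\Delta_+
\]
is zero, that is, $\sum_{i=0}^m\lambda_i\Gamma_{i-m}=0$. By~\eqref{eq:passage} and the invertibility of $\Gamma_0$, we get $\sum_{i=0}^m\lambda_iG^{m-i}=0$. Putting $T=t+1+m$ and using~\eqref{eq:passage} again, we obtain
\begin{equation}\label{eq:rec}
\lambda_0X_T+\lambda_1X_{T-1}+\cdots+\lambda_mX_{T-m}=0.
\end{equation}
(If $m=0$, then $X_T$ has no entries and there is nothing to prove.) We have $T\leq2N$, since $t+1=n^2+1\leq N$.

\smallskip\noindent
\emph{A finite linear system.}
For $j<T$, splitting off the first step of a run expresses each entry of $X_j$ as a constant plus a combination of entries of $X_0,\dots,X_T$. The coefficients are linear forms in $\mathbf{x},y$. This gives at most $NT\leq2N^2$ equations with coefficients of degree at most $1$.

Together with the $m$ equations~\eqref{eq:rec}, whose coefficients have degree at most $m$, they form a square system for $X_0,\dots,X_T$. Its matrix is congruent to the identity modulo $\mathbf{x},y$, and its right-hand side is constant. By Cramer's rule,
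\[
S\cdot F=R\qquad\text{for some }S,R\in K[\mathbf{x},y]\text{ with }S\neq0\text{ and }\deg R\leq2N^2+m^2\leq3N^2.
\]

If $S(\mathbf{x},1)=0$, then also $R(\mathbf{x},1)=0$, and we can cancel a factor $y-1$ from $S$ and $R$. After finitely many such cancellations, $S(\mathbf{x},1)\neq0$. Then
\[
R(\mathbf{x},1)=S(\mathbf{x},1)\,F(\mathbf{x},1)\neq0.
\]
The least degree of a term in a product of power series is the sum of the least degrees in the factors. Hence $F(\mathbf{x},1)$ has a term of degree at most $\deg R\leq3N^2$.
\end{proof}

By Proposition~\ref{prop:powers}, we can apply Proposition~\ref{prop:degree} with $D=O(n^3d^2)$. We get $|w|=O(n^8d^4)$, which proves Theorem~\ref{th:main}.

\section{Additional remarks}\label{s:remarks}

\noindent
{\bf Related problems.}
Suppose that the accepting runs and the walks of a woca project to those of a proper steady woca, preserving labels and effects, and that each run has finitely many preimages. Then the first woca is proper and steady as well. This gives two more problems in $\NC^2$.

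The first is inclusion of a regular language in an unambiguous one-counter language, and in particular universality. Let $g$ count the accepting runs of a nondeterministic finite automaton without $\eps$-moves. Its language is contained in that of an unambiguous $\A$ iff $g=g\cdot f_\A$, and $g\cdot f_\A$ is computed by the product automaton.

The second is equivalence of unambiguous one-counter transducers, whose rules output words over $\{1,\dots,k\}$. Encode the output $o$ of a run by the number whose expansion in base $k+1$ is $1o$. Appending output is an affine map on this number, so a woca with two copies of each state computes the encoding.

\medskip\noindent
{\bf Unrestricted ambiguity.}
Proposition~\ref{prop:powers} holds for every proper woca, so one may hope to remove steadiness from Theorem~\ref{th:main}. This is impossible in general.

\begin{proposition}\label{prop:charp}
Let $K$ be a field of characteristic $p>0$, and let $m\geq1$. There is a real-time woca over $K$ with one letter and $pm^2$ states whose shortest word of nonzero weight has length $2p^{m-1}$. If $K$ is infinite, then $pm$ states suffice.
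\end{proposition}

\begin{proof}
For $\gamma\neq0$, define $\A_\gamma$ with an initial state $q$ and further states $s_0,\dots,s_{p-2}$, of which $s_0$ is final. It has the following rules, all labelled $a$:
\begin{itemize}
\item a zero rule from $q$ to $s_0$, with effect $+1$ and weight $\gamma$;
\item for each $i$, a positive rule from $s_i$ to $s_{(i+1)\bmod(p-1)}$, with effect $+1$ and weight $\gamma$;
\item a positive rule from $s_0$ to $s_0$, with effect $-1$ and weight $1$.
\end{itemize}
Let $x$ mark length. The generating function $g$ of the runs from $s_0(1)$ to $s_0(0)$ satisfies $g=x+(\gamma x)^{p-1}g^p$. So the generating function $h_\gamma=\gamma xg$ of $\A_\gamma$ satisfies
\begin{equation}\label{eq:as}
h_\gamma=\gamma x^2+h_\gamma^{\,p}.
\end{equation}
In characteristic $p$, this gives $h_\gamma=\sum_{k\geq0}\gamma^{p^k}x^{2p^k}$.

Suppose that $K$ contains $\gamma_1,\dots,\gamma_m$ that are linearly independent over $\F_p$; this is so if $K$ is infinite. The Moore matrix $(\gamma_i^{p^k})_{1\leq i\leq m,\,0\leq k<m}$ is invertible. Otherwise a nonzero polynomial $\sum_{k<m}c_kY^{p^k}$ would vanish on all $p^m$ elements of the $\F_p$-span of the $\gamma_i$. We can thus choose $a_1,\dots,a_m$ such that $\sum_ia_i\gamma_i^{p^k}$ is $0$ for $k<m-1$ and $1$ for $k=m-1$. The disjoint union of the $\A_{\gamma_i}$, with initial weights $a_i$, has $pm$ states. Its generating function starts with $x^{2p^{m-1}}$.

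For arbitrary $K$, carry out this construction over $\F_{p^m}$, and fix an $\F_p$-linear map $\theta:\F_{p^m}\to\F_p$ with $\theta(1)=1$. Replace each state by $m$ copies, and each rule weight by the $m\times m$ matrix of multiplication by it. Use the coordinates of the $a_i$ as initial weights and $\theta$ for the final weights. The resulting woca over $\F_p\subseteq K$ computes $\theta\circ f$.
\end{proof}

We do not know whether steadiness can be dropped in characteristic zero. A proof that it can would give a lower bound that is, to our knowledge, far beyond current methods. The argument follows the connection between identity testing and lower bounds due to Heintz and Schnorr~\cite{HS80}.

An \emph{algebraic branching program} is a directed acyclic multigraph with a source and a sink, whose edges carry variables or constants. It computes the sum, over all paths from the source to the sink, of the product of the labels. Its size is its number of vertices and edges.

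\begin{proposition}\label{prop:barrier}
Suppose that Theorem~\ref{th:main} holds, with some polynomial bound, for all proper wocas over $\Q$. Then there are multilinear polynomials $\Phi_m\in\Q[Y_1,\dots,Y_m]$, with coefficient lists computable in time $2^{O(m)}$, that require algebraic branching programs of size $2^{\Omega(m)}$.
\end{proposition}

\begin{proof}
Consider the automata $\A_1,\dots,\A_m$ of the previous proof, for $p=2$ but over $\Q$. By~\eqref{eq:as}, their generating functions are $h_i=(1-\sqrt{1-4ix^2})/2$. The polynomials $1-4ix^2$ are square-free and pairwise coprime. Hence the $2^m$ multilinear monomials in $h_1,\dots,h_m$ are linearly independent over $\Q(x)$.

By solving $2^m-1$ homogeneous linear equations in $2^m$ unknowns, we find in time $2^{O(m)}$ a multilinear $\Phi_m\neq0$ such that $x^{2^m-1}$ divides $\Phi_m(h_1,\dots,h_m)$. This series is nonzero.

Take a program of size $s$ for $\Phi_m$, and regard its vertices as states. Replace the constant edges by zero rules with label $\eps$ and effect $0$, adding up the weights of parallel ones. Replace each edge labelled $Y_i$ by a copy of $\A_i$, entered and left by such rules of weight $1$. This is a proper woca with $O(s)$ states and generating function $\Phi_m(h_1,\dots,h_m)$. The assumption yields $2^m-1\leq s^{O(1)}$.
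\end{proof}

\section*{Appendix (final states and deterministic automata)}

Acceptance by final state, with an arbitrary counter value, reduces to our definition. Add a new state $q_{\mathsf{fin}}$ and make it the only final state. Let each old final state move to it by $\eps$-rules of effect $0$, which carry the old final weight. Give $q_{\mathsf{fin}}$ a positive $\eps$-loop of effect $-1$ and weight $1$. The accepting runs before and after this change correspond bijectively.

The docas of~\cite{BGJ13} have \emph{stable} states, which read letters, and \emph{reset} states. A reset state $s$ has a period $\mathsf{per}_s$ bounded by the number of states, and it sends $s(m)$ to a stable configuration $\mathsf{goto}_s(m\bmod\mathsf{per}_s)(0)$. Two configurations are equivalent if they enable the same words. It is shown in~\cite{BGJ13} that classical docas reduce to this form.

Replace each reset state $s$ by a cycle $s=s_0,s_1,\dots,s_{\mathsf{per}_s-1}$ of positive $\eps$-rules of effect $-1$. Add a zero $\eps$-rule of effect $0$ from each $s_i$ to $\mathsf{goto}_s(i)$. Declare the stable states final, and apply the previous paragraph. Starting from a stable zero configuration, each enabled word now has exactly one accepting run, and every other word has none. A doca with $k$ states thus becomes an unambiguous automaton with $O(k^2)$ states, and Corollary~\ref{cor:unamb} gives the polynomial bound of~\cite{BGJ13}.

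\end{document}
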